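# A constant spectral gap forces a 1-factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $C$ such that every $d$-regular graph of even order whose nontrivial eigenvalues have absolute value at most $d-C$ decomposes into perfect matchings. This settles a problem of Ferber and Jain. The best previous sufficient bound on the eigenvalues was $d/12$. As consequences, all but finitely many connected strongly regular graphs of even order are class 1, and every class 2 graph has spectral radius at least $\Delta-O(1)$.

## 1. Introduction

All graphs are finite and simple. If $\lambda_1\ge\dots\ge\lambda_n$ are the adjacency eigenvalues of $G$, put $\lambda(G)=\max(\lambda_2,|\lambda_n|)$. A *1-factorization* is a partition of the edges into perfect matchings. A graph is *class 1* if its chromatic index equals its maximum degree $\Delta$, and *class 2* otherwise.

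### Previous results

Let $G$ be $d$-regular of even order $n$.

- If $\lambda\le d-2$, then $G$ has a perfect matching (Krivelevich and Sudakov [KS]). Brouwer and Haemers [BH] found $\lfloor(d-\lambda_2+1)/2\rfloor$ disjoint ones.
- Ferber and Jain [FJ] proved that $G$ has a 1-factorization if $\lambda\le d^{1-\varepsilon}$ and $d$ is large. In [FJ, §7] they asked for a bound of the form $\lambda\le d-C$, or even just $\lambda\le\varepsilon d$.
- Ferber, Frederickson, Mao, Yepremyan and Zhu [F+] answered the weaker question. If $\lambda\le d/12$ and $d$ is large, they decompose $G$ into at most $\log_2d+36$ regular bipartite spanning subgraphs.
- For $d$ linear in $n$, 1-factorizations of robust expanders follow from the work of Kühn and Osthus [KO].

### New results

We answer the stronger question of Ferber and Jain.

**Theorem 1.** *There is an absolute constant $C$ such that every $d$-regular graph $G$ of even order with $\lambda(G)\le d-C$ decomposes into $O(\log d)$ regular bipartite spanning subgraphs. In particular, by König's theorem, $G$ has a 1-factorization.*

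No relation between $n$ and $d$ is assumed. The hypothesis is optimal up to the value of $C$: for every large even $d$ there is a class 2 example with $\lambda\le d-1/5$ (Section 7).

Cioabă, Guo and Haemers [CGH] conjectured that every connected strongly regular graph of even order, except the Petersen graph, is class 1. They proved this for large graphs other than block graphs of Steiner 2-designs and their complements.

**Corollary 2.** *All but finitely many connected strongly regular graphs of even order are class 1.*

For large orders this includes the conjecture of Darijani, Pike and Poulin [DPP] on block graphs of Steiner triple systems, where $\lambda\sim d/3$.

Vizing's average degree conjecture would imply that every class 2 graph has a subgraph of average degree greater than $\Delta-1$, and hence has $\lambda_1>\Delta-1$. The work of Cao and Chen [CC] gives $(1-o(1))\Delta$ for both quantities. We obtain the spectral statement up to an additive constant.

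**Corollary 3.** *Every class 2 graph satisfies $\lambda_1>\Delta-2C$ and has a subgraph of average degree greater than $\Delta-2\sqrt{C\Delta}$.*

### Method

The starting point is an idea of Ebrahimnejad, Nagda and Oveis Gharan [ENO]. To remove odd cycles from an expander, they put the two ends of each edge of a matching on opposite sides, with one random sign per edge, and show that expansion survives. (An auxiliary pairing is also used in [FJ] to balance bipartitions.)

This construction suits a constant gap. A set of about $d$ vertices may then have only $O(d)$ outgoing edges, so a regular bipartite subgraph of degree $\Omega(d)$ must split it evenly to within $O(1)$. Independent choices of sides give an error of order $\sqrt d$. For a bipartition along a perfect matching, the error is at most the number of matching edges leaving the set.

We find a perfect matching that crosses every cut sparsely, and choose its signs by matrix discrepancy. The crossing edges then carry an exactly regular weighting that still expands (Proposition 8). We use this proposition to build a bipartite absorber, to reduce the rest of the graph to bounded degree, and to absorb what remains.

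The proof uses one recent preprint, the signing theorem of Akbas and Sra stated as (T1) below.

## 2. Notation and tools

A *weighting* on a finite set is a symmetric nonnegative matrix $W$ with zero diagonal. Its degree vector is $W\mathbf 1$, and its energy is
$$W[f]=\sum_{\{x,y\}}W(x,y)\,(f(x)-f(y))^2 .$$
Graphs are regarded as $0/1$ weightings. Inequalities between weightings are entrywise, and products of vectors are pointwise. A function is *Boolean* if its values lie in $\{0,1\}$. Constants in $O(\cdot)$ are absolute.

**(T1) Matrix signing** (Akbas and Sra [AS, Theorem 1.1 and the variance–Frobenius criterion in §3]). For any real symmetric matrices $A_1,\dots,A_t$ of the same size there are signs $s_i\in\{\pm1\}$ with
$$\Big\|\sum_i s_iA_i\Big\|=O\Big(\Big\|\sum_iA_i^2\Big\|^{1/2}+\max_i\|A_i\|_F\Big).$$

**(T2) Partitioning** ([MSS, Corollary 1.5]). Suppose $\sum_i v_iv_i^T=I$ and $\|v_i\|^2\le\delta$ for all $i$. For every positive integer $r$, the indices can be partitioned into $r$ parts so that the sum over each part has norm at most $(r^{-1/2}+\delta^{1/2})^2$.

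**(T3) Adaptive selection.** At steps $i=1,\dots,t$ we are offered a finite list of positive semidefinite matrices. The list may depend on our earlier choices, but its average $\bar A_i$ does not. If $\sum\bar A_i\preceq I$ and $\operatorname{tr}\bar A_i\le a$ for all $i$, then we can choose $A_i$ from the lists so that $\|\sum A_i\|\le(1+\sqrt a)^2$.

This follows from three facts about the largest root $\operatorname{mr}(A_1,\dots,A_t)$ of the mixed characteristic polynomial of positive semidefinite matrices. They are due to Marcus, Spielman and Srivastava [MSS] and to Cohen; see [Bo, §2].

1. Under our hypotheses, $\operatorname{mr}(\bar A_1,\dots,\bar A_t)\le(1+\sqrt a)^2$.
2. If one argument is the average of a list of positive semidefinite matrices, it can be replaced by some member of the list without increasing $\operatorname{mr}$.
3. $\|\sum A_i\|\le\operatorname{mr}(A_1,\dots,A_t)$.

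To obtain (T3), replace the arguments $\bar A_i$ one at a time, in order.

**(T4) Correcting degrees.** Let $\chi$ be a $\pm1$-valued function, and let $W$ be a weighting supported on pairs of opposite sign. If
$$|\langle\chi q,f\rangle|\le\varepsilon W[f]\quad\text{for all Boolean } f,$$
then there is a symmetric matrix $Z$ with $|Z|\le\varepsilon W$ and $Z\mathbf 1=q$.

Indeed, max-flow min-cut gives an antisymmetric flow $\phi$ with $|\phi|\le\varepsilon W$ and net outflow $\chi q$. Take $Z(x,y)=\chi(x)\phi(x,y)$. We will also use that every weighting $Y$ supported on pairs of opposite sign satisfies
$$|\langle\chi\,(Y\mathbf 1),f\rangle|\le Y[f]\qquad(f\text{ Boolean}).\tag{1}$$

**(T5) Integrality.** Suppose a weighting of a bipartite graph has integer degrees and entries at most $1$. Then its support has a subgraph with the same degrees that contains every edge of weight $1$. This is the integrality of network flows.

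## 3. A balancing lemma

For $1\le h\le d$, a *$(d,h)$-expander* is a connected $d$-regular graph of even order whose eigenvalues other than $\pm d$ have absolute value at most $d-h$. It may be bipartite. In Sections 3–5, $G=(V,E)$ is a $(d,h)$-expander and $\gamma=h/d$.

We work in the bipartite double cover. Let $X=V\times\{\pm1\}$ and $\chi(v,i)=i$. An edge $uv$ has two *lifts*, namely $(u,1)(v,-1)$ and $(u,-1)(v,1)$. Write $\widetilde F$ for the graph formed by all lifts of the edges in $F$, and put $P=\widetilde E/d$.

The *components* of $X$ are those of $\widetilde E$. There are two if $G$ is bipartite and one otherwise. The eigenvalues of $P$ are $\pm\lambda_i/d$, so
$$P[f]\ge\gamma\|f-\bar f\|_2^2,\tag{2}$$
where $\bar f$ is obtained by averaging $f$ on each component.

A weighting on $X$ is *stochastic* if it is supported on $\widetilde E$ and all its degrees are $1$. Fix a stochastic weighting $Q$, and put
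$$\mathcal D(f)=P[f]+Q[f],\qquad \mathcal E(f)=\mathcal D(f)+\gamma\|f\|_2^2 .$$
Fix an $\mathcal E$-orthonormal basis $(e_k)$ of $\mathbb R^X$. We identify a quadratic form with its matrix in this basis. This defines its norm, trace, Frobenius norm and square.

Call a form *invariant* if it is unchanged by adding a constant on each component. Call a vector *neutral* if it sums to zero on each component. Call a Boolean function *small* if it equals $1$ on at most half of each component. We record two reductions.

**(R1)** If $a$ is invariant and $|a|\le\varepsilon\mathcal E$, then $|a|\le2\varepsilon\mathcal D$. To see this, apply the hypothesis to $f-\bar f$ and use (2).

**(R2)** A small $f$ satisfies $\gamma\|f\|_2^2\le2P[f]$, by (2). If $b$ is neutral and $W$ is supported on $\widetilde E$, then a bound $|\langle b,f\rangle|\le W[f]$ for small $f$ implies the same bound for all Boolean $f$. To see this, treat the components separately, complementing $f$ on a component when necessary.

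**Lemma 4.** *There is a linear map $S$ on $\mathbb R^X$ with the following properties, where $\varphi_k=Se_k$.*

1. *$\mathcal E(Sf)\le\mathcal E(f)$ for all $f$, and $\|f-(Sf)^2\|_1\le4\mathcal E(f)$ for Boolean $f$.*
2. *$\sum_k\varphi_k(x)^2\le1/h$ for all $x$, and $\sum_k\mathcal E(g\varphi_k)\le\mathcal E(g)/h$ for all $g$.*

*Moreover, if $\mu$ is a probability vector with entries at most $p$, then*
$$\sum_x\mu(x)f(x)^2\le(10p+2/h)\,\mathcal E(f).\tag{3}$$
*In particular, $f(x)^2\le12\mathcal E(f)$ and $(f(x)-f(y))^2\le48\mathcal E(f)$ for all $x,y$.*

*Proof.* Put
$$\Theta=(2+\gamma)I-Q,\qquad\Lambda=\Theta-P,\qquad S=\Theta^{-1}P .$$
Then $\mathcal E(f)=\langle f,\Lambda f\rangle$, $\|\Lambda\|\le5$, and $I-S=\Theta^{-1}\Lambda$.

By its Neumann series, $\Theta^{-1}$ is symmetric and nonnegative, with row sums at most $1$. Thus $S$ is nonnegative, has row and column sums at most $1$, and has entries at most $1/d$.

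The matrix $\Lambda S=\Lambda-\Lambda\Theta^{-1}\Lambda$ is symmetric, so $S$ is self-adjoint for $\mathcal E$. Its spectral radius is at most $1$, and therefore $\mathcal E(Sf)\le\mathcal E(f)$. For Boolean $f$ we have $f=f^2$ and $0\le Sf\le1$, so
$$\|f-(Sf)^2\|_1\le2\|f-Sf\|_1\le2\|\Lambda f\|_1\le4\mathcal E(f).$$
This proves part 1.

Since $\sum_ke_ke_k^T=\Lambda^{-1}\preceq I/\gamma$, we have
$$\sum_k\varphi_k(x)^2=(S\Lambda^{-1}S^T)_{xx}\le\frac1{\gamma d}=\frac1h .$$
Since $\Lambda S=S^T\Lambda$, we also have
$$\sum_k\varphi_k(x)(\Lambda\varphi_k)(x)=(\Lambda S\Lambda^{-1}S^T)_{xx}=(S^2)_{xx}\le\frac1d .$$
Direct expansion gives the standard ground-state identity
$$\mathcal E(g\varphi)=\sum_xg(x)^2\varphi(x)(\Lambda\varphi)(x)+\sum_{\{x,y\}}(P+Q)(x,y)\,\varphi(x)\varphi(y)\,(g(x)-g(y))^2 .$$
Sum it over $\varphi=\varphi_k$. By Cauchy–Schwarz, $\sum_k\varphi_k(x)\varphi_k(y)\le1/h$. Hence
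$$\sum_k\mathcal E(g\varphi_k)\le\|g\|_2^2/d+\mathcal D(g)/h=\mathcal E(g)/h .$$
This proves part 2.

Finally, $\|f-Sf\|_2^2\le\|\Lambda f\|_2^2\le5\mathcal E(f)$, and $(Sf)(x)^2\le\mathcal E(f)/h$ by part 2. Writing $f=(f-Sf)+Sf$ gives (3). ∎

The next lemma balances quadratic forms, which will preserve expansion. It simultaneously balances linear forms across all cuts, which will allow exact degree corrections through (T4).

**Lemma 5.** *Let $a_i$ be invariant forms and $b_i$ neutral vectors, indexed by a finite set. Suppose that for all $i$, all $x\in X$ and all $\psi\in\mathbb R^X$:*

- *(a) $\|\sum_ja_j^2\|\le\delta^2$ and $\|a_i\|_F\le\delta$;*
- *(b) $\sum_jb_j(x)^2\le\delta^2$ and $\|b_i\|_2\le\delta$;*
- *(c) $\sum_j\langle b_j,\psi\rangle^2\le\delta^2h\,\mathcal E(\psi)$ and $\|b_i\|_1\le\delta h$.*

*Then there are signs $s_i$ such that*
$$\Big|\sum_is_ia_i(f)\Big|\le O(\delta)\mathcal D(f)\ \text{ for all }f,\qquad\Big|\sum_is_i\langle b_i,f\rangle\Big|\le O(\delta)\mathcal D(f)\ \text{ for Boolean }f.$$

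*Proof.* Define the forms $c_i(f)=\langle b_i,(Sf)^2\rangle$. With $\Phi(x)=(\varphi_k(x))_k$, the matrix of $c_i$ is $\sum_xb_i(x)\Phi(x)\Phi(x)^T$. Hence $\|c_i\|_F\le\|b_i\|_1/h\le\delta$.

Applied to the coordinate vector of $f$, this matrix gives $(\langle b_i,g\varphi_k\rangle)_k$, where $g=Sf$. By (c) and Lemma 4,
$$\sum_{i,k}\langle b_i,g\varphi_k\rangle^2\le\delta^2h\sum_k\mathcal E(g\varphi_k)\le\delta^2\mathcal E(f).$$
Thus $\|\sum c_i^2\|\le\delta^2$.

Apply (T1) to the block matrices $a_i\oplus\operatorname{diag}(b_i)\oplus c_i$, and put $b=\sum s_ib_i$. Each of $\|\sum s_ia_i\|$, $\|b\|_\infty$ and $\|\sum s_ic_i\|$ is $O(\delta)$. The first conclusion follows from (R1).

For Boolean $f$,
$$|\langle b,f\rangle|\le\Big|\sum_is_ic_i(f)\Big|+\|b\|_\infty\|f-(Sf)^2\|_1\le O(\delta)\mathcal E(f).$$
For small $f$ we have $\mathcal E(f)\le3\mathcal D(f)$, so (R2) gives the second conclusion. ∎

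## 4. Sparse subgraphs and a thin perfect matching

For a binary word $w$, put $p_w=2^{|w|}/d$ and $\varepsilon_w=C_1\sqrt{p_w}$, where $C_1$ is a sufficiently large absolute constant. Call $w$ *admissible* if $\varepsilon_w\le1/10$.

**Lemma 6.** *There are edge sets $E_w$, indexed by the admissible words, with $E_\emptyset=E$ and $E_w=E_{w0}\sqcup E_{w1}$ whenever these are defined, such that $P_w=p_w\widetilde E_w$ satisfies*
$$\begin{aligned}|P_w[f]-P[f]|&\le\varepsilon_wP[f]&&\text{for all }f,\\ |\langle\chi(P_w\mathbf 1-\mathbf 1),f\rangle|&\le\varepsilon_wP[f]&&\text{for Boolean }f.\end{aligned}\tag{4}$$
*Moreover, there are stochastic weightings $Q_w$ with*
$$0.8P_w\le Q_w\le1.2P_w,\qquad Q_w[f]\ge P[f]/2\ \text{ for all }f.\tag{5}$$

*Proof.* For the empty word, (4) is trivial. Suppose (4) holds for $w$. Write $p=p_w$, and take $Q=P$ in Section 3. For $e\in E_w$ define
$$a_e(f)=p\sum(f(x)-f(y))^2,\qquad b_e=p\sum(\mathbf 1_x-\mathbf 1_y).$$
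Both sums run over the two lifts $xy$ of $e$, written with $\chi(x)=1$.

The forms $a_e$ are invariant and positive semidefinite. They have trace at most $96p$ by Lemma 4, and their sum is $P_w[\cdot]\le\mathcal E$. Hence $\|a_e\|_F\le96p$ and $\|\sum a_e^2\|\le96p$.

The vectors $b_e$ are neutral, with $\|b_e\|_1=4p$ and $\|b_e\|_2=2p$. Also
$$\sum_eb_e(x)^2=pP_w[\mathbf 1_x]\le2p,\qquad\sum_e\langle b_e,\psi\rangle^2\le2pP_w[\psi]\le2p\,\mathcal E(\psi).$$

So Lemma 5 applies with $\delta=O(\sqrt p)$. Split $E_w$ according to the signs. For the two halves, the energy differs from $P_w[\cdot]$ by $\pm\sum s_ea_e$, and the signed degree vector differs from $\chi\,(P_w\mathbf 1)$ by $\pm\sum s_eb_e$. Both errors in (4) therefore grow by at most $O(\sqrt p)P[f]$. The permitted growth is $(\sqrt2-1)C_1\sqrt p\,P[f]$, which suffices if $C_1$ is large.

Finally, $P[f]\le2P_w[f]$. So by (4) and (T4), the degrees of $P_w$ can be corrected to $1$ with a relative change of at most $2\varepsilon_w$ on each edge. This gives (5). ∎

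**Lemma 7.** *If $h$ exceeds an absolute constant, then $G$ has a perfect matching $M$ with $\widetilde M[f]\le O(1)P[f]$ for all $f$.*

*Proof.* Take a longest admissible word $w$, so that $1/p_w=O(1)$. Give each edge of $E_w$ the average $Q_w$-weight of its two lifts. Every vertex then has total weight $1$. By (5), applied to the indicator of $T\times\{\pm1\}$, each cut $\partial T$ of $G$ has weight at least $|\partial T|/(2d)$.

Suppose $3\le|T|\le|V|/2$. If $|T|\le d/2$, then $|\partial T|\ge|T|(d-|T|+1)\ge3(d-2)\ge2d$. Otherwise the spectral gap gives $|\partial T|\ge h|T|/2\ge2d$.

Thus every odd cut has weight at least $1$. By Edmonds' theorem [Ed], the weights are a convex combination of perfect matchings. Any one of these matchings $M$ lies in $E_w$, so $\widetilde M[f]\le P_w[f]/p_w\le O(1)P[f]$. ∎

## 5. Bipartition along the matching

Fix $M$ as in Lemma 7.

**Proposition 8.** *For every $c\in(0,1]$ there are $\eta>0$ and $B\ge1$, depending only on $c$, such that the following holds whenever $h\ge1/\eta$.*

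*Let $Q$ be a stochastic weighting with entries at most $\rho\le\eta$ and with $Q[f]\ge cP[f]$ for all $f$. Let $M'$ be a matching on $V$, not necessarily contained in $G$, such that each component of $M\cup M'$ has at most six vertices. If $M'\ne\emptyset$, assume also that $\rho d\le\eta h$.*

*Then there is a map $\sigma:V\to\{\pm1\}$ taking opposite values on the ends of each edge of $M\cup M'$, and a weighting $W$ on $V$ with all degrees $1$. Identifying $v$ with $(v,\sigma(v))\in X$, they satisfy:*

1. *$Q(u,v)/2\le W(u,v)\le8Q(u,v)$ whenever $W(u,v)\ne0$. In particular, $W$ is supported on edges of $G$ whose ends have opposite signs.*
2. *Every $f:V\to\mathbb R$ has an extension $\hat f$ to $X$, with the same set of values, such that $\mathcal D(\hat f)\le B\,W[f]$.*

*Proof.* Call the components of $M\cup M'$ *blocks*. A union of two matchings is bipartite, so we can fix a proper colouring $\tau:V\to\{\pm1\}$ of $M\cup M'$. On block $i$ we will take $\sigma=s_i\tau$ for a sign $s_i$. We regard $\tau$ and $\sigma$ also as functions on $X$, through the projection to $V$.

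Put $m=\lceil20000/c\rceil$ and $B_j=(4/c)8^j$. We take $\eta$ sufficiently small in terms of $c$.

**Step 1: dividing the blocks into $m$ independent classes.**

Colour the blocks one at a time with $m$ colours. For each possible colour of the current block, consider $m$ times the energy of the $Q$-edges joining it to earlier blocks of that colour.

The average of these $m$ forms is the energy of all $Q$-edges to earlier blocks, whatever the earlier choices were. These averages sum to at most $\mathcal E$. Each has trace at most $12\cdot48=24^2$, because at most $12$ points of $X$ lie over a block. By (T3), we can colour so that the edges between distinct blocks of the same colour have energy at most $(625/m)\mathcal E$.

Now consider the $Q$-edges within blocks. If $M'=\emptyset$, their energy is at most $\rho\widetilde M[f]$. Otherwise it is at most $10\rho\|f\|_2^2\le10(\rho d/h)\mathcal E(f)$, since these edges form a graph of maximum degree at most $5$. In both cases it is at most $O(\eta)\mathcal E(f)$.

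Let $Q^{\rm in}$ be the restriction of $Q$ to edges with both ends over the same colour class. By (R1) and $\mathcal D(f)\le(2/c)Q[f]$,
$$Q^{\rm in}[f]\le\frac4c\Big(\frac{625}m+O(\eta)\Big)Q[f]\le\frac14Q[f].$$
Put $Q^\circ=Q-Q^{\rm in}$, so that $Q^{\rm in}[f]\le Q^\circ[f]/3$. By (1) and (T4) there is a stochastic weighting $W_0$ with $\frac23Q^\circ\le W_0\le\frac43Q^\circ$. In particular, $W_0[f]\ge Q[f]/2\ge\mathcal D(f)/B_0$.

**Step 2: signing one class at a time.**

Suppose $\sigma$ has been chosen on the first $j$ classes. Let $X_j$ be obtained from $X$ by deleting $(v,-\sigma(v))$ for every $v$ in these classes. Put $\omega_j(x)=2$ if $x$ lies over one of these classes, and $\omega_j(x)=1$ otherwise. We maintain a weighting $W_j$ on $X_j$ with three properties.

- (I) Its degree vector is $\omega_j$.
- (II) $W_j(x,y)$ equals $\omega_j(x)\omega_j(y)W_0(x,y)$ times a factor between $(1-\frac1{2m})^j$ and $(1+\frac1{2m})^j$. In particular, $W_j\le16Q$.
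- (III) Every function $f$ on $X_j$ has an extension $\hat f$ to $X$, with the same set of values, such that $\mathcal D(\hat f)\le B_jW_j[f]$.

These hold for $j=0$. Assume they hold for some $j<m$.

*Choosing the signs.* Let $U$ be the set of points over class $j+1$, and let $U_i$ be its part over block $i$. No edge of $W_j$ lies within $U$. For $x\in U$, the row $\mu_x=W_j(x,\cdot)$ is therefore a probability vector on $X_j\setminus U$. Its entries are at most $16\eta$.

Let $v_x(f)$ be the variance of $f$ under $\mu_x$. This is an invariant form, bounded by $\sum_y\mu_x(y)f(y)^2$. By Lemma 4, $\|v_x\|=O(\eta)$ and $\operatorname{tr}v_x\le12$. Moreover,
$$\sum_{x\in U}\Big(v_x(f)+\big(f(x)-\langle\mu_x,f\rangle\big)^2\Big)\le W_j[f]\le16\mathcal E(f).\tag{6}$$
For each block $i$ of class $j+1$, define
$$a_i=\sum_{x\in U_i}\tau(x)\chi(x)v_x,\qquad b_i=\sum_{x\in U_i}\tau(x)\mu_x .$$
The lifts of $M$ pair up the points of $U_i$, and paired points have opposite values of $\tau$. Thus $b_i$ is a sum of at most six differences $\mu_x-\mu_{x'}$ with $xx'\in\widetilde M$. In particular, $b_i$ is neutral.

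We check the hypotheses of Lemma 5 with $\delta=O(\sqrt\eta)$.

(a) We have $\|v_x\|_F^2\le\|v_x\|\operatorname{tr}v_x=O(\eta)$, so $\|a_i\|_F=O(\sqrt\eta)$. By (6),
$$\sum_ia_i^2\preceq12\sum_{x\in U}v_x^2\preceq O(\eta)\sum_{x\in U}v_x\preceq O(\eta)I .$$

(b) We have $\|b_i\|_2\le12\sqrt{16\eta}$. Since all degrees of $W_j$ are at most $2$, we also have $\sum_ib_i(y)^2\le12\sum_{x\in U}\mu_x(y)^2=O(\eta)$.

(c) We have $\|b_i\|_1\le12$. Compare each $\langle\mu_x,\psi\rangle$ with $\psi(x)$. Then (6) and Lemma 7 give
$$\sum_i\langle b_i,\psi\rangle^2\le18\big(\widetilde M[\psi]+W_j[\psi]\big)\le O(1)\mathcal E(\psi).$$
These bounds suffice because $\eta h\ge1$.

Use the signs from Lemma 5 to define $\sigma$ on class $j+1$. Let $U^\pm=\{x\in U:\sigma(x)\chi(x)=\pm1\}$, so that $X_{j+1}=X_j\setminus U^-$. For some $\varepsilon=O(\sqrt\eta)$ we have
$$\Big|\sum_{x\in U^+}v_x(f)-\sum_{x\in U^-}v_x(f)\Big|\le\varepsilon\mathcal D(f)\quad\text{for all }f,\tag{7}$$
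$$\Big|\sum_{x\in U}\sigma(x)\langle\mu_x,f\rangle\Big|\le\varepsilon\mathcal D(f)\quad\text{for Boolean }f.\tag{8}$$
By the choice of $\eta$, we may assume $8mB_m\varepsilon\le1$.

Obtain $W'$ from $W_j$ by deleting $U^-$ and doubling the weight of every edge at $U^+$.

*Expansion survives.* Let $f$ be a function on $X_{j+1}$, and let $x\in U^-$. If $y'$ is drawn from $\mu_x$, the expectation of $\sum_y\mu_x(y)(f(y')-f(y))^2$ is $2v_x(f)$. So we can assign to $x$ a value $f(y')$ for which this sum is at most $2v_x(f)$.

Doing this for every $x\in U^-$ gives a function $f^*$ on $X_j$. Let $\hat f$ be its extension from (III). By (7) and the inequality $2\sum_{x\in U^+}v_x(f)\le W'[f]$,
$$\frac{\mathcal D(\hat f)}{B_j}\le W_j[f^*]\le W'[f]+2\sum_{x\in U^-}v_x(f)\le2W'[f]+2\varepsilon\mathcal D(\hat f).$$
Therefore
$$\mathcal D(\hat f)\le4B_jW'[f].\tag{9}$$

*Restoring the degrees.* The degree error of $W'$ is
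$$q=W'\mathbf 1-\omega_{j+1}=\sum_{x\in U}\sigma(x)\chi(x)\mu_x .$$
Since $\mu_x$ is supported on the side opposite to $x$, we have $\chi q=-\sum_{x\in U}\sigma(x)\mu_x$. If $f$ is Boolean, then so is $\hat f$. Hence (8) and (9) give
$$|\langle\chi q,f\rangle|\le\varepsilon\mathcal D(\hat f)\le\frac1{2m}W'[f].$$
By (T4) there is a symmetric $Z$ with $Z\mathbf 1=q$ and $|Z|\le W'/(2m)$. Put $W_{j+1}=W'-Z$. It satisfies (I) and (II). It satisfies (III) by (9), because $W_{j+1}\ge W'/2$.

At the end, $X_m=\{(v,\sigma(v)):v\in V\}$. The weighting $W=W_m/2$ and the constant $B=2B_m$ have the required properties. ∎

## 6. Proof of Theorem 1

The graph $G$ is a non-bipartite $(d,h)$-expander with $h=C$. In particular, $d\ge C$.

We use Proposition 8 only with $c=2^{-10}$, so its constants $\eta$ and $B$ are absolute. We next choose a large absolute constant $K$, and finally take $C$ sufficiently large.

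### Step 1: a regular bipartite expander

Take the sets $E_w$ and weightings $Q_w$ from Lemma 6. Apply Proposition 8 with $M'=\emptyset$ to $Q_0$, the weighting for the one-letter word $0$. We obtain a weighting $W$ of a bipartite subgraph of $E_0$. Its degrees are $1$, and its nonzero entries lie in $[1/(2d),24/d]$.

Combining part 2 of the proposition with (2), and with Lemma 4 and (R1), gives
$$W[f]\ge\frac\gamma B\min_{t\in\mathbb R}\|f-t\|_2^2,\qquad(f(u)-f(v))^2\le96B\,W[f].$$
So the energy of a single edge of $W$ is at most $O(1/d)W[f]$.

Apply (T2) with $400$ parts, on the space of functions modulo constants with inner product given by $W[\cdot]$. Each part has energy at most $(1/400+O(d^{-1/2}))W[f]$, and the parts sum to $W$. Thus the restriction $Y$ of $W$ to the first part satisfies
$$W[f]/800\le Y[f]\le W[f]/200 .$$
Let $L$ be the support graph of $Y$, so that $(d/24)Y\le L\le2dY$.

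Put $D=\lfloor d/48\rfloor$. All entries of $DW$ are at most $1/2$. The degrees of the weighting $L+D(W-Y)$ exceed $D$ by $(L-DY)\mathbf 1$. Also $L-DY$ is nonnegative, and
$$(L-DY)[f]\le L[f]\le\frac d{100}W[f]\le D(W-Y)[f].$$
By (1) and (T4), we can correct all degrees to $D$ by a change bounded entrywise by $D(W-Y)$. The resulting entries lie in $[0,1]$, and equal $1$ on $L$.

By (T5) there is a $D$-regular bipartite spanning graph $H$ with $L\subseteq H\subseteq E_0$. It satisfies
$$H[f]\ge L[f]\ge h'\min_t\|f-t\|_2^2,\qquad\text{where } h'=\frac h{19200B}.$$
The spectrum of a bipartite graph is symmetric, so $H$ is a $(D,h')$-expander. We set it aside.

### Step 2: reducing the rest to bounded degree

Put $d_k=d/2^k$. We remove regular bipartite spanning subgraphs from $G-H$ in phases $k=1,2,\dots$. At the start of phase $k$, the remaining graph $R$ satisfies:

> $R$ is regular of degree $r\le2d_k$ and contains $E_{1^k}$.

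Here $1^k$ is the word of $k$ ones. This holds for $k=1$ with $R=G-H$. We stop when $d_k<K$.

Suppose $d_k\ge K$. Since $K$ is large, all words $w$ of length $k+7$ have $\varepsilon_w\le1/512$. The set $E_{1^k}$ is the union of $128$ sets $E_w$ with words of this length, and $64$ of them make up $E_{1^k0}$.

We keep a reserve $J\subseteq R$ with a nominal degree $t$. Initially $J=E_{1^k}$ and $t=d_k$. The phase has $64$ rounds. Each round begins by releasing from $J$ one of the $64$ parts of $E_{1^k0}$ and decreasing $t$ by $d_k/128$.

After the release, put $R'=R-J$ and $u=r-t$, where $r$ is the current degree of $R$. The graph $R$ contains both $J$ and the part just released. Applying the first bound in (4) to indicators of single points gives
$$r\ge(1-\tfrac1{512})\big(t+\tfrac{d_k}{128}\big)\ge t+\tfrac{d_k}{256}.$$
Hence $d_k/256\le u\le2d_k$.

Since $R'$ contains the released part, we have $\widetilde{R'}[f]\ge(d_k/256)P[f]$. Since $R$ is regular, summing the second bound in (4) over the parts of $J$ gives, for Boolean $f$,
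$$|\langle\chi(\widetilde{R'}\mathbf 1-u\mathbf 1),f\rangle|=|\langle\chi(\widetilde J\mathbf 1-t\mathbf 1),f\rangle|\le\frac{d_k}{512}P[f]\le\frac12\widetilde{R'}[f].$$
Use (T4) to correct the degrees of $\widetilde{R'}$ to $u$, and divide by $u$. This gives a stochastic weighting $Q$ supported on $\widetilde{R'}$. Its entries are at most $2/u\le512/K\le\eta$, and $Q[f]\ge2^{-10}P[f]$.

Proposition 8, with $M'=\emptyset$, now gives a weighting of a bipartite subgraph of $R'$ with degrees $1$ and entries at most $16/u$. Multiply it by $\lfloor u/16\rfloor$ and apply (T5). We obtain a regular bipartite spanning subgraph of $R'$ of degree $\lfloor u/16\rfloor\ge u/32$. Remove it from $R$. This ends the round, and $R$ still contains $J$.

A round replaces the quantity $z=r-t$ by at most $\frac{31}{32}(z+d_k/128)$. Initially $z\le d_k$. After $64$ rounds,
$$z\le\Big(\frac{31}{32}\Big)^{64}d_k+\frac{31}{128}d_k<\frac{d_k}2 .$$
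At that point $J=E_{1^{k+1}}$ and $t=d_k/2$. Thus $r\le2d_{k+1}$, as the next phase requires.

When the process stops, we have removed at most $64\log_2d$ subgraphs. The remaining graph $F$ is regular of degree less than $2K$.

### Step 3: absorbing the remainder

It remains to decompose $H\cup F$. From now on we apply Sections 3–5 to the $(D,h')$-expander $H$. The symbols $X,P,M,E_w,Q_w$ now refer to $H$.

Let $V_1,V_2$ be the sides of $H$. They have equal size and $F$ is regular, so $F[V_1]$ and $F[V_2]$ have equally many edges (as in the completion step of [FJ]). Group these edges into *couples*, each consisting of one edge inside $V_1$ and one inside $V_2$.

Say that two couples conflict if some edge of $M$ meets both. A couple meets at most four edges of $M$, so it conflicts with fewer than $16K$ others. Let $N$ be the least power of two with $N\ge16K$. Colour the couples greedily so that conflicting couples receive different colours, using the binary words of length $\log_2N$ as colours. These words are admissible because $D$ is large.

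Let $F_w$ be the union of the couples of colour $w$. It is a matching. Each component of $M\cup F_w$ contains edges from at most one couple, and so has at most six vertices.

Fix $w$. Apply Proposition 8 with $Q=Q_w$, $M'=F_w$ and $\rho=2N/D$. Its hypotheses hold for large $C$; in particular, $\rho D=2N\le\eta h'$. We obtain a map $\sigma$ and a weighting $W$ supported on $E_w$, with entries at most $16N/D$. Put $\ell=\lfloor D/(32N)\rfloor$, so that the entries of $\ell W$ are at most $1/2$.

Let $q$ be the indicator of the vertices covered by $F_w$. Regard $b=\sigma q$ as a vector on $X$ supported on the points $(v,\sigma(v))$. The two components of $X$ are
$$(V_1\times\{1\})\cup(V_2\times\{-1\})\quad\text{and}\quad(V_1\times\{-1\})\cup(V_2\times\{1\}).$$
The ends of every edge of $F_w$ have opposite signs. Hence each couple contributes one $+1$ and one $-1$ to each component, and $b$ is neutral.

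For small $g$ we have $|\langle b,g\rangle|\le\|g\|_2^2\le(2D/h')P[g]$. By (R2), the bound $|\langle b,g\rangle|\le(2D/h')P[g]$ holds for every Boolean $g$. Part 2 of Proposition 8 then gives, for every Boolean $f$ on $V$,
$$|\langle\sigma q,f\rangle|\le\frac{2DB}{h'}W[f]\le\ell\,W[f],$$
since $h'$ is large.

By (T4), we can change $\ell W$ into a weighting with degrees $\ell-q$ and entries in $[0,1]$, without enlarging its support. By (T5) there is a graph $H_w\subseteq E_w$ with these degrees, all of whose edges join opposite signs of $\sigma$. Thus $H_w\cup F_w$ is an $\ell$-regular bipartite spanning graph.

The $N$ graphs $H_w\cup F_w$ are edge-disjoint, and they cover every edge of $F$ inside $V_1$ or $V_2$. After they are removed, what remains of $H\cup F$ is regular and bipartite with sides $V_1,V_2$.

Altogether, $G$ has been decomposed into at most $64\log_2d+N+1$ regular bipartite spanning subgraphs. ∎

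## 7. Consequences and sharpness

**Proof of Corollary 2.** Let $G$ be a connected, non-complete strongly regular graph with parameters $(n,d,a,\mu)$ and eigenvalues $d>r\ge0>s$. Recall that $rs=\mu-d$ and $r+s=a-\mu$. Since $n\le d^2+1$, we may assume that $d$ is large. If $G$ is bipartite, König's theorem applies. Otherwise we show that $\lambda(G)\le(d+1)/2$, so that Theorem 1 applies.

Conference graphs have odd order, so $r$ and $s$ are integers. As $G$ contains an induced path on three vertices, interlacing gives $s\le-2$. From $r|s|\le d$ we get $r\le d/2$. It remains to bound $|s|$.

- If $r\ge2$, then $|s|\le d/2$.
- If $r=1$, then $|s|=d-\mu$ and $|s|\le\mu+1$, so $|s|\le(d+1)/2$.
- If $r=0$, then $G$ is complete multipartite with at least three equal parts, so $|s|\le d/2$. ∎

**Lemma 9.** *Let $\Delta\ge100$ and $h>0$. Every graph $G$ with maximum degree at most $\Delta$ and $\lambda_1(G)\le\Delta-h$ is a subgraph of a $\Delta$-regular graph $G^*$ of even order with $\lambda(G^*)\le\Delta-h/2$.*

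*Proof.* Put $\operatorname{def}(v)=\Delta-\deg(v)$. Replace $G$ by two disjoint copies, so that its order and its total deficiency are even. By Friedman's theorem [Fr], there are $\Delta$-regular graphs $\Gamma$ of arbitrarily large even order with $\lambda(\Gamma)\le2\sqrt\Delta+1\le\Delta/2-3$.

Delete from such a graph $\Gamma$ a matching with $\frac12\sum_v\operatorname{def}(v)$ edges. Join each $v\in V(G)$ to $\operatorname{def}(v)$ of the endpoints of this matching, using each endpoint once. This defines $G^*$.

Let $s=\pm1$, and let $f$ be a function on $V(G^*)$ with restrictions $f_G$ and $f_\Gamma$. If $s=-1$, assume that $f_\Gamma$ sums to zero. Consider
$$\langle f,(\Delta I+sA_{G^*})f\rangle=\sum_{uv\in E(G^*)}(f(u)+sf(v))^2 .$$
The surviving edges of $\Gamma$ contribute at least $(\Delta-\lambda(\Gamma)-2)\|f_\Gamma\|^2\ge(\Delta/2+1)\|f_\Gamma\|^2$. A new edge $vz$ with $v\in V(G)$ contributes at least $f(v)^2/2-f(z)^2$. So the new edges and the edges of $G$ together contribute at least
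$$\tfrac12\langle f_G,(\Delta I+sA_G)f_G\rangle-\|f_\Gamma\|^2\ge\tfrac h2\|f_G\|^2-\|f_\Gamma\|^2 .$$
The total is at least $(h/2)\|f\|^2$. The Courant–Fischer theorem gives the claim. ∎

**Proof of Corollary 3.** We may assume $C\ge100$. If $\lambda_1\le\Delta-2C$, then $G$ is class 1 by Lemma 9 and Theorem 1. This proves the first assertion.

Now suppose that every subgraph has average degree at most $\Delta-t$, where $t=2\sqrt{C\Delta}$. Then $|\partial T|+\sum_{v\in T}\operatorname{def}(v)\ge t|T|$ for every vertex set $T$. Let $x$ be a nonnegative unit eigenvector for $\lambda_1$. Integrating over the level sets of $x^2$ and applying Cauchy–Schwarz gives
$$t\le\sum_{uv\in E}|x_u^2-x_v^2|+\sum_v\operatorname{def}(v)x_v^2\le\sqrt{(\Delta-\lambda_1)(\Delta+\lambda_1)} .$$
Hence $\lambda_1\le\Delta-t^2/(2\Delta)=\Delta-2C$, and $G$ is class 1. ∎

**Sharpness.** For even $d$, delete a matching of $d/2-1$ edges from $K_{d+1}$. The resulting graph has $d^2/2+1$ edges, while each of its matchings has at most $d/2$ edges. So it is not $d$-edge-colourable.

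Only three of its vertices have degree $d$, and the others have degree $d-1$. The row sums of its squared adjacency matrix are therefore at most $d(d-1)+3$. Hence $\lambda_1\le d-2/5$ for large $d$. Lemma 9 gives a $d$-regular graph of even order with $\lambda\le d-1/5$ and no 1-factorization. So the constant $C$ in Theorem 1 cannot be replaced by a function of $d$ that tends to zero.
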